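\documentclass{article}

\usepackage{amsfonts,amsmath,amssymb}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\curl{\mathop{\rm curl}}
\def\dv{\mathop{\rm div}}
\def\ee{\varepsilon}
\def\pa{\partial}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}
\title{Localization of Beltrami flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\em Abstract.} We construct smooth bounded Beltrami flows in $\R^3$ which vanish outside a slab, so that unique continuation fails for Beltrami flows. A periodic planar potential flow can be cut off in this way, with an arbitrarily small change, exactly when it carries no flux of mass or momentum across the slab.

\bigskip

\section{Introduction}

A stationary ideal fluid in $\R^3$ obeys the Euler equations
$$v\nabla v+\nabla p=0,\qquad \dv v=0 .$$
The Bernoulli function $b=p+|v|^2/2$ satisfies $\nabla b=v\times\curl v$. The solutions with constant $b$ are the Beltrami flows:
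\begin{equation}\label{B}
v\times\curl v=0,\qquad \dv v=0 .
\end{equation}
In plasma physics they are called force-free fields. Where $v\ne0$ we have $\curl v=\lambda v$, and the factor $\lambda$ is constant on streamlines.

Can a stationary flow border on fluid at rest? For the Euler equations it can: Gavrilov [Ga] found a smooth solution with compact support, see also [CLV]. For Beltrami flows Nadirashvili [N] pointed to two obstructions. The global one is his Liouville theorem, by which a Beltrami flow of finite energy is zero. It was extended in [CC], [CW], and the flows of [EP1] show that its decay rate is optimal. The local one is unique continuation, which is quoted in [N] from [EP2].

The proof in [EP2] assumes a regular factor, and the later results on zero sets in [Ge], [PV] also rest on bounds for $\lambda$. But \eqref{B} gives no bound for $\lambda$ near the zeros of $v$, even if $v$ is smooth. We show that for the equation \eqref{B} the local obstruction does not exist.

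\medskip
{\bf Theorem 1.} {\it For every $\eta>0$ there is a nonzero Beltrami flow $v\in C^\infty(\R^3)$ which vanishes for $|x_2|\ge\eta$. It is bounded with all its derivatives, $2\pi$-periodic in $x_1$ and independent of $x_3$, and $\curl v=\lambda v$ with $\lambda\in L_{p,loc}$ for every $p<2$.}

\medskip
Thus a smooth force-free layer can confine itself, with no external field, pressure or current sheet. Such flows are abundant. Denote by $\la\cdot\ra$ the mean over a period in $x_1$.

\medskip
{\bf Theorem 2.} {\it Let $u=(u_1,u_2)$ be a planar field with zero divergence and curl, $2\pi$-periodic in $x_1$ and defined near the strip $|x_2|\le Y_0$. Let $\eta>0$. Consider Beltrami flows which vanish for $|x_2|\ge Y_0+\eta$ and have the other properties listed in Theorem 1. The field $(u,0)$ is a $C^\infty$ limit of such flows on $|x_2|\le Y_0$ if and only if}
\begin{equation}\label{flux}
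\la u_2\ra=\la u_1u_2\ra=\la u_1^2-u_2^2\ra=0 .
\end{equation}

Theorem 1 is optimal in two respects. The flow cannot be confined in a second direction, and for flows with a translation symmetry the exponent $2$ is the exact threshold.

\medskip
{\bf Theorem 3.} {\it A Beltrami flow $v\in C^1(\R^3)$ is zero in each of the following cases:

{\rm(a)} $v$ is bounded and vanishes outside an infinite circular cylinder;

{\rm(b)} $v$ does not depend on $x_3$ and vanishes on an open set, and $\curl v=\lambda v$ with $\lambda\in L_{2,loc}$.}

\medskip
In particular, let $\mathcal L$ be a lattice of rank at most two. Then $\R^3/\mathcal L$ carries a nonzero smooth Beltrami flow with compact support if and only if the rank is two. Indeed, in rank two we take the $x_3$-axis along a basis vector of $\mathcal L$ and rescale the flow of Theorem 1. In lower rank Theorem 3(a) applies. Copies of our flow in disjoint parallel slabs can also be rotated independently and added.

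The closest examples known to us come from the vortex row of Mallier and Maslowe [MM]. They give Beltrami flows which decay exponentially away from a plane, but they are analytic. For the linear inequality $|\bar\pa W|\le|\lambda||W|$ the threshold $L_2$ is known, see [M], [PZ], and Theorem 3(b) is an application of that theory. In linear counterexamples the potential is defined afterwards from the solution. This is impossible for \eqref{B}, where $\lambda$ has to be a first integral. Theorem 3(a) is a variant of the argument of [N], [CC].

The flows of Theorems 1 and 2 have a translation symmetry, and we do not cut off general three-dimensional flows. The Liouville problems for the Navier-Stokes equations, see [KNSS], are not settled here either.

To prove Theorem 2 we surround the given flow by infinitely many rows of thin vortex tubes, each row finer and weaker than the previous one. Raising the frequency layer by layer is an idea of Pli\'s [P]. The main point is that a suitable row stays in equilibrium while it absorbs the low frequencies of a weak incident field and reflects none of them.

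\section{Tensor equation and obstructions}

For a Beltrami flow the tensor $T=v\otimes v-\frac12|v|^2I$ satisfies
\begin{equation}\label{T}
\dv T=0 .
\end{equation}
Suppose that $v$ is periodic in $x_1$, independent of $x_3$ and zero for large $|x_2|$. Averaging \eqref{T} and $\dv v=0$ gives $\la v_2\ra=\la T_{12}\ra=\la T_{22}\ra=0$. Passing to the limit, we see that \eqref{flux} is necessary in Theorem 2.

\medskip
{\it Proof of Theorem 3}(a). Let the cylinder be $x_1^2+x_2^2\le R^2$. Testing \eqref{T} with $\varphi(x_3)^2(x_1,x_2,0)$, $\varphi\in C_0^\infty(\R)$, we get
$$\int\varphi^2v_3^2=2\int\varphi\varphi'v_3(x_1v_1+x_2v_2),\qquad\mbox{so}\qquad
\int\varphi^2v_3^2\le4R^2\int\varphi'^2|v|^2 .$$
Take $\varphi=\varphi_0(x_3/L)$ with $\varphi_0=1$ near $0$. The right side is $O(1/L)$, so $v_3=0$. By \eqref{B} the third component of $\curl v$ vanishes where $v\neq0$, and by continuity everywhere. On each horizontal plane $(v_1,v_2)$ is therefore harmonic with compact support. Hence $v=0$. \hfill$\square$

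\medskip
From now on flows do not depend on $x_3$. We write
$$\zeta=x+iy=x_1+ix_2,\qquad f=-v_2-iv_1 .$$
If $(v_1,v_2)=(\psi_y,-\psi_x)$, then $f=2\pa\psi$. A planar flow is potential when $f$ is holomorphic, and \eqref{flux} means
\begin{equation}\label{flux2}
\mathop{\rm Re}\la f\ra=0,\qquad\la f^2\ra=0 .
\end{equation}
Direct differentiation shows that
\begin{equation}\label{GS}
\Delta\psi+F(\psi)F'(\psi)=0,\quad v=(\psi_y,-\psi_x,F(\psi))\quad\Longrightarrow\quad\curl v=F'(\psi)v .
\end{equation}

{\it Proof of Theorem 3}(b). The vector $W=(f,v_3)$ satisfies $|\bar\pa W|=|\lambda||W|/2$. Let $W$ vanish near a point, say $0$. Let $\chi$ be supported in $|\zeta|<2r$ and equal to $1$ for $|\zeta|\le r$. For $W_m=\chi\zeta^{-m}W$ the Hardy-Littlewood-Sobolev inequality gives
$$\|W_m\|_4\le C\|\bar\pa W_m\|_{4/3}\le C\|\lambda\|_{L_2(|\zeta|<2r)}\|W_m\|_4+C'r^{-m},$$
with $C'$ independent of $m$. For small $r$ the first term on the right is absorbed, and $m\to\infty$ shows that $W=0$ for $|\zeta|<r$. The radius $r$ is locally uniform in the center. So the interior of the zero set is closed, and $v=0$. \hfill$\square$

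\section{A single vortex}

We need a smooth vortex which adapts its shape to a weak ambient flow. Such constructions are standard, see e.g. [SV], [DDMW]. We include a proof because the third component of the velocity has to be smooth too.

Denote by $\mathcal P$ the set of probability measures on the disc $|w|\le2$ in $\C$ with $\int w\,d\mu=0$. It is convex and weakly compact.

\medskip
{\bf Lemma 1.} {\it There is $\eta_0>0$ with the following property. To every $g$ holomorphic in $|w|<3$ with $|g|\le\eta_0$ one can assign, continuously in the uniform norm, a density $\mu_g\in\mathcal P$ and a function $F_g$. Both are supported in $|w|\le3/2$ and bounded in every $C^k$ independently of $g$. If $\int g\,d\mu_g=0$, then
$$f=g+\frac1w*\mu_g,\qquad v_3=F_g$$
is a Beltrami flow in $|w|<3$. Its factor is bounded independently of $g$ and vanishes for $|w|\ge3/2$.}

\medskip
{\it Proof.} Let $r=|w|$. Put $\omega=c\exp(-1/(1-r^2))$ for $r<1$ and $\omega=0$ for $r\ge1$, with $\int\omega=2\pi$. Let $\Psi=\frac1{2\pi}\log|w|*\omega$. Then $\Psi=\log r$ for $r\ge1$, and $\Psi$ is a smooth function of $r^2$ with positive derivative. Hence $\omega=\gamma(\Psi)$, where $\gamma\in C^\infty(\R)$ can be taken positive on $(-\infty,0)$ and zero on $[0,\infty)$. Set
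$$F(t)=\Big(2\int_t^\infty\gamma\Big)^{1/2},$$
so that $\gamma=-FF'$. This function is smooth. Indeed, near $r=1$ the function $F(\Psi)^2=2\int_r^1\omega\Psi'\,dr$ is at least $c(1-r)^2\omega$, and its $k$-th derivative is $O((1-r)^{-2k}\omega)$. So all derivatives of $F$ tend to $0$ as $t\uparrow0$.

Let $h=\mathop{\rm Re}\int_0^wg$. We look for a continuous $\psi$ on $|w|\le2$ and constants $c\in\R$, $\beta\in\C$ such that
\begin{equation}\label{core}
\begin{gathered}
\psi=\frac1{2\pi}\log|w|*\gamma(\psi)+c+I(\psi)\big(h+\mathop{\rm Re}\beta w\big),\\
\psi(0)=\Psi(0),\qquad\int w\gamma(\psi)=0 .
\end{gathered}
\end{equation}
Here $I(\psi)=\frac1{2\pi}\int\gamma(\psi)$, and all integrals are over the disc. For $h=0$ a solution is $(\Psi,0,0)$. The linearization there is Fredholm of index zero. An element $(\phi,c,\beta)$ of its kernel extends to the plane and satisfies
$$\phi=\frac1{2\pi}\log|w|*(\gamma'(\Psi)\phi)+c+\mathop{\rm Re}\beta w,\qquad\phi(0)=0,\qquad\int w\gamma'(\Psi)\phi=0 .$$
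In particular $\Delta\phi=\gamma'(\Psi)\phi$. Consider the angular modes $\phi_m(r)$.

The mode $m=0$ is a regular solution of an ordinary differential equation and vanishes at $0$. So it is zero, and $c=0$. The mode $m=1$ is a multiple of $\Psi'$, which equals $1/r$ for $r>1$. By the moment condition its part of $\phi$ equals $\mathop{\rm Re}\beta w$ for $r>1$. Hence it is zero, and $\beta=0$. For $m\ge2$ the ratio $H=\phi_m/\Psi'$ tends to zero at $0$ and at $\infty$, and
$$(r\Psi'^2H')'=(m^2-1)\Psi'^2H/r .$$
By the maximum principle $H=0$.

The implicit function theorem now solves \eqref{core} for small $h$, with $\psi$ close to $\Psi$. In particular $\psi>0$ for $|w|\ge3/2$. Put
$$\mu_g=\frac{\gamma(\psi)}{2\pi I(\psi)},\qquad F_g=\frac{F(\psi)}{I(\psi)} .$$
The $C^k$ bounds follow from interior estimates for $\Delta\psi=\gamma(\psi)$. We have
$$\frac{2\pa\psi}{I(\psi)}=\frac1w*\mu_g+g+\beta .$$
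Integrate this against $\mu_g$. The left side gives zero, since $\gamma(\psi)\nabla\psi$ is the gradient of a compactly supported function. The first term on the right gives zero, since $1/w$ is odd. Thus $\beta=-\int g\,d\mu_g$. If this vanishes, \eqref{GS} completes the proof. \hfill$\square$

\section{A row of vortices}

We work on the cylinder $\C/2\pi\Z$. A point vortex of unit strength at $0$ has the field
$$Z(\zeta)=\frac12\cot\frac\zeta2,\qquad Z=\mp\frac i2\mp i\sum_{m\ge1}e^{\pm im\zeta}\quad\mbox{for }\pm y>0 .$$
Let $\cosh\kappa=2$, so that $0<\kappa<3/2$. Take three vortices with positions and strengths
$$s_+=i\kappa,\quad s_-=-i\kappa,\quad s_0=\pi,\qquad\rho_+=\rho_-=1,\quad\rho_0=-2 .$$
We have
\begin{equation}\label{val}
\begin{gathered}
Z(s_+-s_-)=-\frac i{\sqrt3},\qquad Z(s_\pm-s_0)=\mp\frac i{2\sqrt3},\\
Z'(s_+-s_-)=\frac1{12},\qquad Z'(s_\pm-s_0)=-\frac16 .
\end{gathered}
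\end{equation}
Hence $\sum_{k\ne j}\rho_kZ(s_j-s_k)=0$ for each $j$, that is, the vortices are at rest. Equilibria with three vortices in a period were studied in [S]. What matters for us is that the vortices lie at different heights.

Let $K$ be a large integer, and put
$$\ee=\exp(-K^{1/4}),\qquad\delta=\ee/K .$$
We repeat the configuration $K$ times and perturb it. The vortices are indexed by $j\in\{+,-,0\}$ and $\nu\in\Z/K\Z$. Each has a center and a strength
$$p_{j\nu}=\frac{s_j+2\pi\nu+\xi_{j\nu}}K,\qquad\rho_{j\nu}=\frac{\rho_j+\alpha_{j\nu}}K,\qquad\xi_{j\nu}\in\C,\quad\alpha_{j\nu}\in\R,$$
and a shape $\mu_{j\nu}\in\mathcal P$. We add an auxiliary number $\sigma\in\C$, write $X=(\alpha,\xi,\sigma)$, and assume $|X|\le\ee$. All finite-dimensional norms are maximum norms. The field of the row is
$$f(\zeta)=\sum\rho_{j\nu}\int Z(\zeta-p_{j\nu}-\delta w)\,d\mu_{j\nu}(w).$$
With $\Gamma=\sum\rho_{j\nu}$ it has the expansions
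$$f=-\frac{i\Gamma}2+\sum_{m\ge1}D_me^{im\zeta}\quad(y\ge2/K),\qquad
f=\frac{i\Gamma}2+\sum_{m\ge1}U_me^{-im\zeta}\quad(y\le-2/K).$$
The field acting on a vortex, and its average over that vortex, are
$$G_{j\nu}(\zeta)=f(\zeta)-\rho_{j\nu}\int\frac{d\mu_{j\nu}(w)}{\zeta-p_{j\nu}-\delta w},\qquad
V_{j\nu}=\int G_{j\nu}(p_{j\nu}+\delta w)\,d\mu_{j\nu}(w).$$
The function $G_{j\nu}$ is holomorphic in $|\zeta-p_{j\nu}|<3\delta$. Since $\sum\rho_je^{\pm is_j}=6$, we have for large $K$
\begin{equation}\label{row}
|D_m|,|U_m|\le Ce^{2m/K},\qquad|D_K|,|U_K|\ge5,\qquad|G_{j\nu}|\le CK .
\end{equation}
For an integer $M<K/2$ put
$$\Phi(X,\mu)=\Big(\Gamma,\ (D_m)_{m\le M},\ (U_m)_{m\le M},\ (V_{j\nu}-\sigma\rho_j)\Big)\in\R\times\C^{2M+3K}.$$

{\bf Lemma 2.} {\it There are $t_0\in(0,1/2)$ and $C$ with the following property. For large $K$ and $M\le t_0K$ there is a real linear map $L$, with a linear right inverse $R$ of norm at most $K^C$, such that
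$$|\Phi(X,\mu)-LX|\le CK\ee^2$$
for all $|X|\le\ee$ and all shapes.}

\medskip
{\it Proof.} Let $L$ be the derivative of $\Phi$ at $X=0$ when all shapes are unit masses at $0$. At this point $\Phi=0$. The estimate follows from Taylor's formula in the variable $s=K\zeta$, because the shapes have zero barycenters and $Z(\zeta)-1/\zeta$ is odd. It remains to construct $R$. A dot will denote a first variation.

{\it Step 1. The forces.} Let $t=m/K$ with $0<m<K$, and let $Z_0=Z-i/2$. Comparing poles and limits as $\mathop{\rm Im}s\to\pm\infty$, we find
$$\frac1K\sum_\nu e^{it(s_j+2\pi\nu)}Z\Big(\frac{s-s_j-2\pi\nu}K\Big)=e^{its}Z_0(s-s_j).$$
For $m=0$ the same holds with $Z$ in place of $Z_0$. Decompose $\alpha$ and $\xi$ into discrete Fourier components
$$\alpha_{j\nu}=a_je^{it(s_j+2\pi\nu)},\qquad\rho_j\xi_{j\nu}=b_je^{it(s_j+2\pi\nu)},\qquad a,b\in\C^3 .$$
Such a component changes the field by $\sum_j(a_j-b_j\pa_s)\big(e^{its}Z_0(s-s_j)\big)$. Now $\dot V_{j\nu}$ is the regular part of this function at the vortex, plus $\xi_{j\nu}$ times the derivative of the regular part of the unperturbed field. Using
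$$e^{its}Z_0(s)=\frac1s+i\Big(t-\frac12\Big)-\Big(q+\frac1{12}\Big)s+O(s^2),\qquad q=\frac{t(t-1)}2,$$
we obtain
$$\dot V_{j\nu}=e^{it(s_j+2\pi\nu)}\big(A(t)a+N(t)b\big)_j ,$$
where, for $k\ne j$,
$$A_{jj}=i(t-\tfrac12),\qquad A_{jk}=Z_0(s_j-s_k),$$
$$N_{jj}=q+\sum_{k\ne j}\frac{\rho_k}{\rho_j}Z'(s_j-s_k),\qquad N_{jk}=-itZ_0(s_j-s_k)-Z'(s_j-s_k).$$
For $m=0$ the matrix $A$ is different, but $N$ is given by the same formula. By \eqref{val}, in the order $+,-,0$,
$$N=\begin{pmatrix}
q+\frac5{12}&-\frac1{12}-t\big(\frac12+\frac1{\sqrt3}\big)&\frac16-t\big(\frac12+\frac1{2\sqrt3}\big)\\[1mm]
-\frac1{12}-t\big(\frac12-\frac1{\sqrt3}\big)&q+\frac5{12}&\frac16-t\big(\frac12-\frac1{2\sqrt3}\big)\\[1mm]
\frac16-t\big(\frac12-\frac1{2\sqrt3}\big)&\frac16-t\big(\frac12+\frac1{2\sqrt3}\big)&q+\frac16
\end{pmatrix}.$$
Expansion gives
$$\det N=q^2\big(q+\tfrac12\big)=\tfrac18t^2(1-t)^2(t^2-t+1).$$
So $|N(t)^{-1}|\le CK^2$ for $0<m<K$. The matrix $N(0)$ is real and symmetric, and its kernel is spanned by $\rho=(1,1,-2)$. Hence its range together with $\rho$ spans $\C^3$. It follows that for any $\alpha$ we can give $\dot V_{j\nu}-\sigma\rho_j$ arbitrary values by a linear choice of $\xi$ and $\sigma$, with a bound $K^C$.

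{\it Step 2. The low frequencies.} It is now enough to prescribe $\dot\Gamma$, $\dot D_m$ and $\dot U_m$ by a choice of the real vector $\alpha$, when $\xi$ and $\sigma$ are chosen so that $\dot V_{j\nu}=\sigma\rho_j$. Let
$$\hat\alpha_j(m)=\frac1K\sum_\nu\alpha_{j\nu}e^{-2\pi im\nu/K}.$$
Since $M<K/2$, the complex numbers $\hat\alpha_\pm(m)$, $1\le m\le M$, can be chosen freely. We take $\alpha_{0\nu}$ independent of $\nu$. This constant fixes $\dot\Gamma$ and does not affect $\dot D_m$ or $\dot U_m$.

At frequency $m$ we have $a_j=e^{-its_j}\hat\alpha_j$, $b=-N^{-1}Aa$ and $\dot D_m=-i\sum(a_j-itb_j)$. Define rational functions of $t$ by
$$(c_+,c_-,c_0)=(1,1,1)\,(I+itN^{-1}A).$$
Then
$$i\dot D_m=c_+e^{\kappa t}\hat\alpha_++c_-e^{-\kappa t}\hat\alpha_- .$$
The reflection $\zeta\mapsto\bar\zeta$ preserves the unperturbed row. It exchanges the indices $+$ and $-$, conjugates $V$, and takes $D_m$ to $\overline{U_m}$. Therefore
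$$i\overline{\dot U_m}=c_-e^{-\kappa t}\hat\alpha_++c_+e^{\kappa t}\hat\alpha_- .$$
The determinant of this system is $c_+^2e^{2\kappa t}-c_-^2e^{-2\kappa t}$. As $t\to+\infty$ we have $N=\frac12t^2I+O(t)$ and $A=itI+O(1)$, so $c_\pm\to-1$. Thus the determinant is a meromorphic function which is not identically zero. It has no zeros on some interval $(0,t_0]$, and the inverse matrix is $O(t^{-C})$ there. Since $t\ge1/K$, the lemma follows. \hfill$\square$

\section{Proof of Theorems 1 and 2}

Theorem 1 follows from Theorem 2 applied to $f=e^{i\zeta}$, with $Y_0$ and $\eta$ small. So we have to prove that \eqref{flux2} is sufficient.

We may assume that the given field is a trigonometric polynomial
$$f_*=\sum_{|m|\le m_0}c_me^{im\zeta},\qquad m_0\ge1,\quad c_{m_0}\ne0,$$
satisfying \eqref{flux2}. Indeed, the given field is holomorphic near some strip $|y|\le Y'$ with $Y'>Y_0$. Truncate its Fourier series at order $m_0-1$. The mean square of the truncation is $S=O(e^{-2m_0Y'})$. Now put $c_{m_0}=e^{-m_0Y'}$ and $c_{-m_0}=-S/(2c_{m_0})$. These polynomials satisfy \eqref{flux2} and converge to the given field near $|y|\le Y_0$. We split
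$$f_*=f_*^++f_*^-,\qquad f_*^\pm=\frac{c_0}2+\sum_{m>0}c_{\pm m}e^{\pm im\zeta}.$$

\medskip
{\bf The rows.} Put $Y=Y_0+\eta/2$ and fix an integer $\Lambda\ge2/t_0>4$. Let $K$ be a large integer. Constants below may depend on $f_*$, $Y$ and $\Lambda$, but not on $K$ or $n$. For $n\in\Z\setminus\{0\}$ set
$$K_n=\Lambda^{|n|}K,\qquad M_n=2K_n/\Lambda,\qquad y_n=\mathop{\rm sign}n\,\Big(Y+\sum_{l=1}^{|n|}K_l^{-1/4}\Big),$$
$$\ee_n=\exp(-K_n^{1/4}),\qquad B_n=\exp(-K_n^{1/2}),\qquad\theta_n=\exp(-K_n^{2/3}),\qquad\delta_n=\ee_n/K_n .$$
For large $K$ we have $M_1\ge m_0$, $\sum B_n\le1$ and $y_\infty=\lim_{n\to+\infty}y_n<Y_0+\eta$.

Row $n$ is a row of Section 4 with parameters $K_n$, $M_n$, translated to the height $y_n$ and multiplied by $B_n$. Denote its field by $f_n$ and its translated centers by $p_{j\nu}$. It lies in the band $|y-y_n|<2/K_n$. We shall approximate $\tau f_*$, where $\tau=B_1\ee_1^2$, and divide by $\tau$ at the end.

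A {\it state} is a choice, for every $n$, of a vector $X_n$ with $|X_n|\le\ee_n$, of the shapes of the vortices, and of a number $r_n\in\C$ with $|r_n|\le\theta_n$. We fix $r_{-1}=0$. With the product topology the states form a compact convex subset $\mathcal S$ of a locally convex space.

We give the formulas for $n>0$. Those for $n<0$ are obtained by exchanging above with below, $e^{im\zeta}$ with $e^{-im\zeta}$, and $f_*^+$ with $f_*^-$.

Let $\Pi_n$ delete the frequencies $|m|\le M_n$ from a Fourier series. Let $f_n^{up}$ and $f_n^{down}$ be the series of $f_n$ above and below its band. The field which row $n$ is meant to send inwards is
\begin{align*}
W_1&=\Pi_1f_1^{down}+r_1e^{-im_0(\zeta-iy_1)}+\tau f_*^-,\\
W_n&=\Pi_nf_n^{down}+r_ne^{-iK_{n-1}(\zeta-iy_n)},\qquad n\ge2 .
\end{align*}
The fields which are meant to reach row $n$ from inside and from outside are $P_n$ and $Q_n$, where
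$$P_1=\sum_{l<0}W_l,\qquad P_{n+1}=\Pi_n(P_n+f_n^{up}),\qquad Q_n=\sum_{l>n}W_l .$$
We also use $Q_0=P_{-1}$.

By \eqref{row}, the term of frequency $m\ne0$ in $f_l$ has modulus at most
\begin{equation}\label{coef}
CB_l\exp\big(-|m|(|y-y_l|-2/K_l)\big)
\end{equation}
outside the band of row $l$. Since $\theta_l\le B_l$, the same holds for $W_l$ on the inner side, apart from the terms with $f_*^\pm$ and $r_1$. If $y$ is in the band of row $n$ and $l\ne n$, then
$$|y-y_l|-2/K_l\ge cK_n^{-1/4}.$$
The terms with $f_*^\pm$ and $r_1$ occur in $P_n+Q_n$ only for $n=\pm1$, and there they are $O(\tau)$. All other terms have frequencies $|m|\ge cK_n$, so their sum is at most $\exp(-cK_n^{3/4})$. Hence for every state
\begin{equation}\label{small}
|P_n|+|Q_n|\le CB_n\ee_n^2\qquad\mbox{in the band of row }n .
\end{equation}
The series converge uniformly on $\mathcal S$, so these fields depend continuously on the state.

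\medskip
{\bf The equations.} We look for a state which satisfies three groups of equations. The first group is
\begin{equation}\label{E1}
\begin{gathered}
f_n^{down}=W_n,\qquad P_n+f_n^{up}=P_{n+1},\\
B_nV_{j\nu}+\int(P_n+Q_n)(p_{j\nu}+\delta_nw)\,d\mu_{j\nu}(w)=B_n\sigma_n\rho_j .
\end{gathered}
\end{equation}
The first line concerns only the frequencies $|m|\le M_n$. Its two conditions at frequency zero coincide. They read $iB_1\Gamma=\tau c_0$ for $n=1$, which is a real condition by \eqref{flux2}, and $\Gamma=0$ for $n\ge2$. So \eqref{E1} has the form $\Phi_n=\Phi_n^*$, where $\Phi_n$ is the map of Lemma 2 for row $n$ and $\Phi_n^*$ is a continuous function of the state. By \eqref{small} and $\theta_n\le B_n\ee_n^2$ we have $|\Phi_n^*|\le C\ee_n^2$. Define
$$X_n'=R_n\big(L_nX_n-\Phi_n+\Phi_n^*\big).$$
By Lemma 2, $|X_n'|\le CK_n^{C+1}\ee_n^2\le\ee_n$. If $X_n'=X_n$, then applying $L_n$ gives \eqref{E1}.

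The second group fixes the shapes:
\begin{equation}\label{E2}
\mu_{j\nu}=\mu_g,\qquad g(w)=\frac{\delta_n}{B_n\rho_{j\nu}}\big(B_nG_{j\nu}+P_n+Q_n\big)(p_{j\nu}+\delta_nw).
\end{equation}
Here $G_{j\nu}$ is translated together with its row. By \eqref{row} and \eqref{small} we have $|g|\le CK_n\ee_n\le\eta_0$, so Lemma 1 applies. Define $\mu_{j\nu}'=\mu_g$.

The third group says that no momentum crosses the gaps between the rows:
\begin{equation}\label{E3}
\la(P_n+Q_{n-1})^2\ra=0,\qquad n\ge1,
\end{equation}
together with the corresponding equations for $n\le-2$. We solve \eqref{E3} for $r_n$.

Let $n\ge2$ and $d=y_n-y_{n-1}=K_n^{-1/4}$. Write
$$Q_{n-1}=r_ne^{-iK_{n-1}(\zeta-iy_n)}+Q' .$$
Then $Q'$ has only frequencies $m<-M_n=-2K_{n-1}$, and $P_n$ has only positive frequencies. So \eqref{E3} is equivalent to $r_n=r_n'$, where
$$r_n'=-\frac{\la P_nQ'\ra}{\la P_ne^{-iK_{n-1}(\zeta-iy_n)}\ra}.$$
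We have $K_{n-1}>M_{n-1}$. By \eqref{row} and \eqref{small} for row $n-1$, the denominator has modulus at least $B_{n-1}e^{-K_{n-1}d}$. By \eqref{coef},
$$|\la P_nQ'\ra|\le C\sum_{m>2K_{n-1}}e^{-m(d-4/K_{n-1})}\le Cd^{-1}e^{-2K_{n-1}d}.$$
Since $K_{n-1}d=K_n^{3/4}/\Lambda$, we get $|r_n'|\le\theta_n$.

For $n=1$ we have
\begin{equation}\label{center}
P_1+Q_0=\tau f_*+r_1e^{-im_0(\zeta-iy_1)}+H .
\end{equation}
Here $H$ has only frequencies $|m|>M_1$. By \eqref{coef}, $|H|\le\exp(-cK_1^{3/4})$ for $|y|\le Y$. Since $\la f_*^2\ra=0$, equation \eqref{E3} is equivalent to $r_1=r_1'$, where
$$r_1'=-\frac{e^{m_0y_1}\la H^2\ra}{2\tau c_{m_0}}.$$
Again $|r_1'|\le\theta_1$.

Thus for large $K$ the map $(X,\mu,r)\mapsto(X',\mu',r')$ takes $\mathcal S$ continuously into itself. By the Schauder-Tychonoff theorem it has a fixed point. This state satisfies \eqref{E1}, \eqref{E2} and \eqref{E3}.

\medskip
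{\bf The flow.} For this state put $f=\sum f_n$. Let $v_3$ be the sum over all vortices of the functions
$$\frac{B_n\rho_{j\nu}}{\delta_n}\,F_g\Big(\frac{\zeta-p_{j\nu}}{\delta_n}\Big),$$
with $g$ from \eqref{E2}, and let $v=(-\mathop{\rm Im}f,-\mathop{\rm Re}f,v_3)$. By Lemma 1, the contribution of row $n$ to $v$ has $C^k$ norm at most $C_kB_n\delta_n^{-k-2}$. These bounds are summable for every $k$. So $v$ is smooth and bounded with all its derivatives.

The first line of \eqref{E1} gives, by induction on $n$,
$$\sum_{l<n}f_l=P_n\quad\mbox{above the bands of the rows }l<n,$$
$$\sum_{l>n}f_l=Q_n\quad\mbox{below the bands of the rows }l>n .$$
So $P_n+Q_n$ is the true field of the other rows at row $n$. For $y>y_\infty$ we get $f=\lim P_n=0$, by \eqref{small} and the maximum principle. The same holds for $y<-y_\infty$. Hence $v=0$ for $|y|\ge y_\infty$.

We now show that $\sigma_n=0$. Near row $n$ we have $\bar\pa f=\pi\Omega$, where $\Omega$ is the sum of the densities of its vortices multiplied by their strengths. Integrate $\bar\pa(f^2)=2\pi f\Omega$ over a band whose boundary lines lie in the two adjacent gaps. By \eqref{E3} the boundary terms vanish, so $\int f\Omega=0$. The action of each vortex on itself through the odd kernel $1/\zeta$ cancels. By the second line of \eqref{E1} there remains
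$$B_n^2\,\sigma_n\sum_{j,\nu}\rho_{j\nu}\rho_j=0 .$$
The sum is $6+O(\ee_n)$. Therefore $\sigma_n=0$.

Now \eqref{E1} says that $\int g\,d\mu_g=0$ for every vortex. By Lemma 1 and scaling, $v$ is a Beltrami flow near every vortex, with a factor $|\lambda|\le C/\delta_n$ supported in a disc of radius $2\delta_n$. Elsewhere in $|y|<y_\infty$ the function $f$ is holomorphic and $v_3=0$, so the flow is potential. By continuity \eqref{B} holds in all of $\R^3$. Over one period,
$$\int|\lambda|^p\le C\sum_nK_n\delta_n^{2-p}<\infty\qquad\mbox{for }p<2 .$$

Finally, \eqref{center} gives
$$|f/\tau-f_*|\le C\theta_1/\tau\qquad\mbox{for }|y|\le Y,$$
and the right side tends to zero as $K\to\infty$. In this strip $v_3=0$ and $f$ is holomorphic. So the Beltrami flows $v/\tau$ converge to the flow with field $f_*$, with all derivatives, on $|y|\le Y_0$. This proves Theorems 1 and 2. \hfill$\square$

\bigskip
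\centerline{REFERENCES}

\medskip\noindent
[CC] D. Chae, P. Constantin, {\it Remarks on a Liouville-type theorem for Beltrami flows}, Int. Math. Res. Not. (2015), 10012-10016.

\medskip\noindent
[CW] D. Chae, J. Wolf, {\it On the Liouville theorem for weak Beltrami flows}, Nonlinearity 29 (2016).

\medskip\noindent
[CLV] P. Constantin, J. La, V. Vicol, {\it Remarks on a paper by Gavrilov: Grad-Shafranov equations, steady solutions of the three dimensional incompressible Euler equations with compactly supported velocities, and applications}, Geom. Funct. Anal. 29 (2019).

\medskip\noindent
[DDMW] J. D\'avila, M. del Pino, M. Musso, J. Wei, {\it Gluing methods for vortex dynamics in Euler flows}, Arch. Ration. Mech. Anal. 235 (2020).

\medskip\noindent
[EP1] A. Enciso, D. Peralta-Salas, {\it Existence of knotted vortex tubes in steady Euler flows}, Acta Math. 214 (2015), 61-134.

\medskip\noindent
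[EP2] A. Enciso, D. Peralta-Salas, {\it Beltrami fields with a nonconstant proportionality factor are rare}, arXiv:1402.6825.

\medskip\noindent
[Ga] A.V. Gavrilov, {\it A steady Euler flow with compact support}, Geom. Funct. Anal. 29 (2019), 190-197.

\medskip\noindent
[Ge] W. Gerner, {\it Typical field lines of Beltrami flows and boundary field line behaviour of Beltrami flows on simply connected, compact, smooth manifolds with boundary}, arXiv:2005.06590.

\medskip\noindent
[KNSS] G. Koch, N. Nadirashvili, G. Seregin, V. \v Sver\'ak, {\it Liouville theorems for the Navier-Stokes equations and applications}, Acta Math. 203 (2009), 83-105.

\medskip\noindent
[MM] R. Mallier, S.A. Maslowe, {\it A row of counter-rotating vortices}, Phys. Fluids A 5 (1993), 1074-1075.

\medskip\noindent
[M] N. Mandache, {\it A counterexample to unique continuation in dimension two}, Comm. Anal. Geom. 10 (2002), 1-10.

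\medskip\noindent
[N] N. Nadirashvili, {\it Liouville theorem for Beltrami flow}, Geom. Funct. Anal. 24 (2014), 916-921.

\medskip\noindent
[PZ] Y. Pan, Y. Zhang, {\it Unique continuation for $\bar\pa$ with square-integrable potentials}, New York J. Math. 29 (2023).

\medskip\noindent
[PV] D. Peralta-Salas, M. Vaquero, {\it Beltrami fields with Morse proportionality factor}, arXiv:2312.10511.

\medskip\noindent
[P] A. Pli\'s, {\it On non-uniqueness in Cauchy problem for an elliptic second order differential equation}, Bull. Acad. Polon. Sci. 11 (1963), 95-100.

\medskip\noindent
[SV] D. Smets, J. Van Schaftingen, {\it Desingularization of vortices for the Euler equation}, arXiv:0909.1166.

\medskip\noindent
[S] M.A. Stremler, {\it Relative equilibria of singly periodic point vortex arrays}, Phys. Fluids 15 (2003).

\end{document}
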